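\documentclass[a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Br}{Bar}
\DeclareMathOperator{\Perm}{Perm}
\def\K{\mathcal{K}}
\def\L{\mathcal{L}}
\def\T{\mathcal{T}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\ZK{\mathcal{Z}_\K}
\def\Kf{\K^f}
\def\Ke{\K^e}
\def\k{\mathbf{k}}
\def\GG{\mathbb{G}}
\def\ux{(\underline{X},\underline{\ast})}
\def\wt{\widetilde}
\def\wh{\widehat}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{The optimal colimit decomposition for the loop homology of polyhedral products}
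\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55P35, 57S12; Secondary 16E30, 13F55, 18A30.}
\keywords{polyhedral product, loop homology, colimit, presentation, torsion}

\begin{document}

\begin{abstract}
We ask for which simplicial complexes $\L$ the loop homology algebra of a polyhedral product $\ux^\K$ is the colimit, over $I\in\L$, of the algebras attached to the full subcomplexes $\K_I$. Over a field, and more generally for torsion-free loop homology, we find the smallest such $\L$. It is the same for all homologically nontrivial connected spaces $X_i$, is computed from finite chain complexes, and lies in the flagification of $\K$. This sharpens a theorem of Stanton and Vylegzhanin. We also compute $\Tor$ over these algebras for every $\K$, and decide exactly when the decomposition over the flagification persists in the presence of torsion.
\end{abstract}
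\maketitle

\section{Introduction}

Polyhedral products interpolate between wedges and Cartesian products, and their loop homology algebras interpolate between free products and tensor products. Among these algebras are the Yoneda algebras of Stanley--Reisner rings and the group rings of graph products. This paper concerns the way they are assembled from smaller algebras of the same kind.

Let $\K$ be a simplicial complex on $[m]=\{1,\dots,m\}$ without ghost vertices, and let $X_1,\dots,X_m$ be connected pointed CW-complexes. Their \emph{polyhedral product} is $\ux^\K=\bigcup_{I\in\K}\prod_{i\in I}X_i\subseteq\prod_{i=1}^mX_i$. Fix a principal ideal domain $\k$ and put
\[A=H_*(\Omega\ux^\K;\k),\qquad A_I=H_*(\Omega\ux^{\K_I};\k),\qquad A_i=H_*(\Omega X_i;\k),\]
where $\K_I$ is the full subcomplex on $I\subseteq[m]$. Every simplicial complex $\L$ on $[m]$, possibly with ghost vertices, determines a map
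\[c_\L:\colim_{I\in\L}A_I\longrightarrow A.\]
The colimit is formed in graded algebras. If $A$ is torsion-free, then $c_\L$ is a map of Hopf algebras.

Suppose for the moment that the $X_i$ are simply connected. When $\K$ is flag and $\k$ is a field, Dobrinskaya \cite{Dob} and Cai \cite{Cai} showed that $c_\L$ is an isomorphism for $\L=\sk_1\K$. For arbitrary $\K$, Stanton and Vylegzhanin \cite[Theorem 1.1]{SV} proved that $c_{\Kf}$ is an isomorphism provided that $A$ is $\k$-free. Here the \emph{flagification} $\Kf$ consists of the cliques of the graph $\sk_1\K$. Their theorem gives no reduction if $\K$ is \emph{$1$-neighbourly}, that is, if $\Kf$ is a simplex. It also leaves aside fundamental groups and torsion. We address all three points.

The optimal index complex is defined as follows. For $\varnothing\ne J\subseteq[m]$, let $\Perm(\K_J)$ be the free $\k$-module on the ordered partitions $(I_1|\dots|I_k)$ of $J$ into nonempty faces of $\K$. Give such a partition degree $|J|-k$, and set
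\[d(I_1|\dots|I_k)=\sum_{t=1}^k(-1)^{t-1}\sum_{\substack{I_t=I'\sqcup I''\\ I',I''\neq\varnothing}}(I_1|\dots|I_{t-1}|I'|I''|I_{t+1}|\dots|I_k).\]
Up to signs, this is the cellular chain complex of a subcomplex of the permutohedron, which models the complement of a diagonal arrangement \cite{Dob,PT}. Let $E(J)$ be its homology. Concatenation defines products $E(J)\otimes E(J')\to E(J\sqcup J')$, and hence a finite bar complex
\[\cB_n(\K_J)=\bigoplus_{\substack{J=J_1\sqcup\dots\sqcup J_n\\ J_t\neq\varnothing}}E(J_1)\otimes\dots\otimes E(J_n),\qquad \partial[x_1|\dots|x_n]=\sum_{t=1}^{n-1}(-1)^t[x_1|\dots|x_tx_{t+1}|\dots|x_n].\]
Put $\T_n(\K_J)=H_n(\cB(\K_J))$, with the internal grading inherited from $E$. We call $J$ \emph{essential} over $\k$ if $\T_1(\K_J)\ne0$ or $\T_2(\K_J)\neq0$. Let $\Ke$ be the simplicial complex generated by the essential sets.

Call a connected space $X$ \emph{$\k$-nontrivial} if $\wt H_*(\Omega X;\k/\mathfrak m)\neq0$ for every maximal ideal $\mathfrak m$ of $\k$. This is automatic if $\pi_1(X)\neq1$.

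\begin{thm}[Theorem \ref{thm:colimit} in the text]\label{thm:intro-colimit}
Let $X_1,\dots,X_m$ be connected and $\k$-nontrivial, and suppose that $H_*(\Omega\ux^\K;\k)$ is torsion-free. Then
\[c_\L:\colim_{I\in\L}H_*(\Omega\ux^{\K_I};\k)\to H_*(\Omega\ux^\K;\k)\]
is an isomorphism if and only if $\Ke\subseteq\L$. Moreover, $\sk_1\K\subseteq\Ke\subseteq\Kf$.
\end{thm}

If $A$ is free, the spaces which are not $\k$-nontrivial can simply be deleted (Corollary \ref{crl:free}). Thus Theorem \ref{thm:intro-colimit} contains \cite[Theorem 1.1]{SV}, and over a field it answers the question for all connected spaces. The gap between $\Ke$ and $\Kf$ can be large. Over a field, the essential sets of a graph are its cliques with at most four vertices, and those of a $2$-dimensional complex can be read off from the homology of its full subcomplexes (Corollary \ref{crl:examples}).

The modules $\T_n$ also control all higher syzygies of $A$.

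\begin{thm}[Theorem \ref{thm:tor} in the text]\label{thm:intro-tor}
Let $\k$ be a field and let $X_1,\dots,X_m$ be connected. For $n\geq1$ there is an isomorphism of graded vector spaces
\[\Tor^A_n(\k,\k)\cong\bigoplus_{\varnothing\neq J\subseteq[m]}\ \bigoplus_{\substack{p,\,r_j\geq1\\ p+\sum_{j\in J}(r_j-1)=n}}\T_p(\K_J)\otimes\bigotimes_{j\in J}\Tor^{A_j}_{r_j}(\k,\k).\]
\end{thm}

For simply connected spaces, this determines the numbers and degrees of the minimal generators and relations of $A$ for every $\K$. The flag case is due to Cai \cite{Cai}; see also Vylegzhanin \cite{Vyl} for moment-angle complexes.

Finally, we drop the hypothesis on torsion. Declare two vertices equivalent if they lie in a common missing face (minimal non-face) of $\K$, and call the classes of the generated equivalence relation \emph{blocks}. Then $\K$ is the join of its full subcomplexes on the blocks.

\begin{thm}[Theorem \ref{thm:torsion} in the text]\label{thm:intro-torsion}
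Let $X_1,\dots,X_m$ be connected and $\k$-nontrivial, and let $U$ be the union of the blocks which contain a missing edge. Then $c_{\Kf}$ is an isomorphism if and only if $H_*(\Omega\ux^{\K_U};\k)$ is torsion-free. Otherwise $c_{\Kf}$ is not surjective.
\end{thm}

When $A$ has torsion we do not determine the smallest admissible $\L$. We also do not treat the weighted polyhedral products of \cite{SV}.

The proofs replace the spaces $X_i$ by spheres, one vertex at a time. They start from the link--deletion pushout used by Grbi\'c and Theriault \cite{GT} and, following Cai \cite{Cai}, work with simplicial groups. The idea that one combinatorial object should govern $A$ for all simply connected $X_i$ is due to Dobrinskaya \cite[Theorem 1.1]{Dob}, who expressed $A$ through the homology of infinitely many diagonal arrangements. Our proofs do not depend on that formula, or on the results of \cite{SV}.

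Section \ref{sec:prelim} collects preliminaries. Section \ref{sec:vertex} contains the main technical result, which isolates the contribution of one vertex. Theorems \ref{thm:intro-colimit} and \ref{thm:intro-tor} are proved in Section \ref{sec:applications}, and Theorem \ref{thm:intro-torsion} in Section \ref{sec:torsion}. In Section \ref{sec:golod} we compute $\T_n$ for $1$-neighbourly Golod complexes.

\section{Preliminary material}\label{sec:prelim}

Homology and tensor products are taken over $\k$. Recall that a $\k$-module is flat if and only if it is torsion-free. The kernel of an augmentation $\varepsilon:M\to\k$ is denoted $\wt M$. If $A_i$ is torsion-free, then $X_i$ is $\k$-nontrivial exactly when $\wt A_i$ is faithfully flat. We write $\Delta x=\sum x'\otimes x''$ for coproducts and $\pm$ for Koszul signs.

\subsection*{Simplicial groups}
We replace the $X_i$ by reduced simplicial sets and write $\GG$ for Kan's loop group functor. It preserves colimits and monomorphisms, and $H_*(\GG X)\cong H_*(\Omega|X|)$ naturally as algebras. We need the following form of Whitehead's asphericity theorem.

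\begin{thm}[\cite{KT}; see {\cite[Theorem 2.2]{Cai}}]\label{thm:KT}
If $G_0\to G_1$ and $G_0\to G_2$ are monomorphisms of simplicial groups, then the map of classifying spaces $\overline WG_1\cup_{\overline WG_0}\overline WG_2\to\overline W(G_1*_{G_0}G_2)$ is a weak equivalence. Hence amalgams along monomorphisms preserve weak equivalences.\qed
\end{thm}

For a pointed set $F$ and a group $S$, let $N$ be the free product of copies $S_f$ of $S$, indexed by $f\in F$. Define $j:\k F\otimes\k S\to\k N$ by $j(f\otimes s)=s_f$, and put $V=\wt{\k F}\otimes\wt{\k S}$. The following normal form is natural in $F$ and $S$, so it also applies to simplicial objects.

\begin{lmm}\label{lmm:normal}
The map $T(V)\otimes\k S\to\k N$ given by $x_1\otimes\dots\otimes x_n\otimes s\mapsto j(x_1)\cdots j(x_n)s_*$ is an isomorphism of $\k$-modules.
\end{lmm}
\begin{proof}
Since $\k F=\wt{\k F}\oplus\k\cdot*$, the source is the direct sum of $\k$ and the modules
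\[\big((\wt{\k F})^{\otimes(n-1)}\otimes\k F\big)\otimes(\wt{\k S})^{\otimes n},\qquad n\geq1.\]
Filter $\k N$ by the length of reduced words. The $n$th quotient is $(\k[F^n]/D_n)\otimes(\wt{\k S})^{\otimes n}$, where $D_n$ is spanned by the tuples with two equal adjacent entries. It therefore suffices to show that $(\wt{\k F})^{\otimes(n-1)}\otimes\k F\to\k[F^n]/D_n$ is bijective. Consider
\[(f_1,\dots,f_n)\mapsto(f_1-f_2)\otimes\dots\otimes(f_{n-1}-f_n)\otimes f_n.\]
This map kills $D_n$ and restricts to the identity on $(\wt{\k F})^{\otimes(n-1)}\otimes\k F$. Every term of its expansion other than $(f_1,\dots,f_n)$ lies in $D_n$. So it is the required inverse.
\end{proof}

\subsection*{Supports and presentations}
Let $e_i$ be the self-map of $\ux^\K$ which sends the $i$th coordinate to the base point. The $e_i$ are commuting idempotents. Any module $M$ on which they act splits as $\bigoplus_{J\subseteq[m]}M^J$, where
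\[M^J=\prod_{i\in J}(1-e_i)\prod_{i\notin J}e_i\,M\]
is the part with \emph{support} $J$. We have $A_I=\bigoplus_{J\subseteq I}A^J$ and $A^JA^{J'}\subseteq A^{J\cup J'}$.

\begin{lmm}\label{lmm:retract}
If $c_\L$ is bijective (respectively, surjective), then so is $\colim_{I\in\L_J}A_I\to A_J$ for every $J\subseteq[m]$.
\end{lmm}
\begin{proof}
The retractions $A_I\to A_{I\cap J}$ exhibit this map as a retract of $c_\L$.
\end{proof}

For a torsion-free augmented algebra $R$ and a left module $M$, let $\Br(R,M)$ be the normalised bar complex, with $\Br_n(R,M)=\wt R^{\otimes n}\otimes M$. It computes $\Tor^R(\k,M)$. Put $\Br(R)=\Br(R,\k)$. If $R$ is flat as a right module over a subalgebra $R'$, then flat base change gives a quasi-isomorphism
\begin{equation}\label{eqn:basechange}
\Br(R',M')\to\Br(R,R\otimes_{R'}M').
\end{equation}
The symbol $\simeq$ denotes a zigzag of quasi-isomorphisms between complexes of torsion-free graded modules. We write $\Sigma$ for the shift of homological degree by $1$, and $[q]$ for the shift of internal degree by $q$.

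\begin{lmm}\label{lmm:presentation}
Suppose that the $X_i$ are simply connected and $A$ is torsion-free. Then $c_\L$ is an isomorphism if and only if $\Tor_1^A(\k,\k)^J=\Tor_2^A(\k,\k)^J=0$ for all $J\notin\L$.
\end{lmm}
\begin{proof}
Consider presentations $A=T(W)/\mathfrak r$ whose generators and relations are homogeneous for both degree and support, with $W$ free and concentrated in positive degrees. Applying the retraction $A\to A_I$ shows that the generators and relations supported in $I$ present $A_I$. Those supported on faces of $\L$ therefore present $\colim_{I\in\L}A_I$. So $c_\L$ is an isomorphism if and only if $A$ has a presentation supported on faces of $\L$.

The short exact sequence $0\to\mathfrak r/\mathfrak rW\to A\otimes W\to\wt A\to0$ of left $A$-modules gives the standard exact sequence
\[0\to\Tor_2^A(\k,\k)\to\mathfrak r/(W\mathfrak r+\mathfrak rW)\to W\to\Tor^A_1(\k,\k)\to0,\]
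which preserves supports. Since $A$ is connected, homogeneous elements generate $A$ if and only if they span $\Tor_1^A(\k,\k)$. Likewise, they generate the ideal $\mathfrak r$ if and only if they span $\mathfrak r/(W\mathfrak r+\mathfrak rW)$. The lemma follows.
\end{proof}

\section{Loop homology and the addition of a vertex}\label{sec:vertex}

Throughout this section we fix a vertex $v$, and write $\K\setminus v=\K_{[m]\setminus v}$.

\subsection*{Homotopy theoretic setup}
Put
\[G=\GG\ux^{\K\setminus v},\qquad L=\GG\ux^{\lk_\K v}\subseteq G,\qquad S=\GG X_v,\qquad \Gamma=G*_L(L\times S).\]
The simplicial set $F=G/L$ is the homotopy fibre of $\ux^{\lk_\K v}\to\ux^{\K\setminus v}$. Let $N$ be the free product of the $S_f$, $f\in F$, formed in each simplicial degree. The group $G$ acts on $N$ by permuting the factors.

\begin{lmm}\label{lmm:model}
There is a weak equivalence $\GG\ux^\K\to\Gamma$, and $\Gamma\cong N\rtimes G$. Both maps are compatible with the $e_i$.
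\end{lmm}
\begin{proof}
The space $\ux^\K$ is the union of $\ux^{\K\setminus v}$ and $\ux^{\lk_\K v}\times X_v$ along $\ux^{\lk_\K v}$. The projections give a weak equivalence $\GG(\ux^{\lk_\K v}\times X_v)\to L\times S$ under $L$, so Theorem \ref{thm:KT} proves the first claim. For the second, the assignments $s\mapsto s_*$ and $s_{gL}\mapsto gsg^{-1}$, together with the identity of $G$, define mutually inverse homomorphisms.
\end{proof}

We identify $A$ with $H_*(\Gamma)$. By Lemma \ref{lmm:normal}, multiplication is an isomorphism of simplicial modules
\begin{equation}\label{eqn:chains}
T(V)\otimes\k S\otimes\k G\cong\k\Gamma,\qquad V=\wt{\k F}\otimes\wt{\k S}.
\end{equation}

\subsection*{Algebraic setup}
Write
\[B=H_*(G),\qquad C=H_*(F),\qquad R=H_*(S)=A_v.\]
Then $C$ is a left $B$-module, and \emph{neither $B$ nor $C$ depends on $X_v$}. Let $1\in C$ be the class of the base point, and let $j:C\otimes R\to A$ be induced by $(f,s)\mapsto s_f$.

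\begin{lmm}\label{lmm:flat}
\begin{enumerate}
\item If $\wt R=0$, then $B\to A$ is an isomorphism.
\item If $B$, $C$ and $R$ are torsion-free, then so is $A$, and $j$ and multiplication give an isomorphism
\begin{equation}\label{eqn:normal}
T(\wt C\otimes\wt R)\otimes R\otimes B\cong A.
\end{equation}
\item If $A$ is torsion-free and $X_v$ is $\k$-nontrivial, then $B$, $C$ and $R$ are torsion-free.
\end{enumerate}
\end{lmm}
\begin{proof}
Parts (1) and (2) follow from \eqref{eqn:chains} and the K\"unneth theorem. In (3), the modules $B$, $R$ and $H_*(V)$ are direct summands of $A$. Thus $\wt R$ is faithfully flat and $H_*(V)=\wt C\otimes\wt R$ is flat, which forces $\wt C$ to be flat.
\end{proof}

For the rest of the section, assume that $A$ is torsion-free and $X_v$ is $\k$-nontrivial. Then $B$ is a Hopf algebra with antipode $\chi$, and $C$ is a $B$-module coalgebra. Any algebra receiving a map from $B$ is a $B$-module algebra under $\ad_b(x)=\sum\pm b'x\chi(b'')$, and satisfies $bx=\sum\pm\ad_{b'}(x)b''$. The identities $s_{gf}=gs_fg^{-1}$, $(st)_f=s_ft_f$ and $1_f=1$ give
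\begin{gather}
j(bc\otimes r)=\ad_b\,j(c\otimes r),\label{eqn:ad}\\
j(c\otimes r_1r_2)=\sum\pm j(c'\otimes r_1)\,j(c''\otimes r_2),\qquad j(c\otimes1)=\varepsilon(c).\label{eqn:mult}
\end{gather}
The projection $\Gamma\to G\times S$ induces $A\to B\otimes R$, and this makes $C\otimes\wt R$ a left $A$-module.

\begin{lmm}\label{lmm:derivation}
There is a linear map $\delta:A\to C\otimes\wt R$, compatible with the $e_i$, such that
\[\delta(xy)=\delta(x)\varepsilon(y)+x\delta(y),\qquad\delta(B)=0,\qquad\delta\circ j=\mathrm{id}\ \text{ on }C\otimes\wt R.\]
\end{lmm}
\begin{proof}
The group $\Gamma$ acts on $\k F\otimes\wt{\k S}$ through $G\times S$. Since $L$ fixes the base point of $F$, the formula $(l,s)\mapsto*\otimes(s-1)$ defines a crossed homomorphism on $L\times S$. It vanishes on $L$, so it extends to a crossed homomorphism on $\Gamma$ which vanishes on $G$. This extension sends $s_f$ to $f\otimes(s-1)$. Now extend linearly and pass to homology.
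\end{proof}

For $I\subseteq[m]\setminus v$, let $C_I$ be the $A_I$-module obtained by the construction of $C$ from the complex $\K_{I\cup v}$. Given $\L$ with $\{v\}\in\L$, we have a map of $B$-modules
\[\gamma:\wh C=\colim_{I\in\lk_\L v}\,(B\otimes_{A_I}C_I)\longrightarrow C.\]
It does not depend on $X_v$.

\subsection*{The main theorem}

\begin{thm}\label{thm:vertex}
Suppose that $A$ is torsion-free and $X_v$ is $\k$-nontrivial.
\begin{enumerate}
\item Let $\{v\}\in\L$. Then $c_\L$ is an isomorphism if and only if both $\colim_{I\in\L\setminus v}A_I\to B$ and $\gamma$ are isomorphisms.
\item If $v\in J$, then $\Br(A)^J\simeq\Sigma\Br(B,C)^{J\setminus v}\otimes\Br(R,\wt R)$.
\item If $J$ contains $v$ and a vertex $w$ with $\{v,w\}\notin\K$, then $\Br(A)^J$ is acyclic.
\end{enumerate}
\end{thm}
\begin{proof}
(1) By Lemma \ref{lmm:retract}, we may assume in both directions that $\colim_{I\in\L\setminus v}A_I\to B$ is an isomorphism. Then $\wh A=\colim_{I\in\L}A_I$ receives a map from $B$. By \eqref{eqn:ad}, the maps $C_I\otimes R\to A_{I\cup v}\to\wh A$ for $I\in\lk_\L v$ extend to a $B$-linear map
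\[\wh\jmath:\wh C\otimes R\to\wh A,\qquad c_\L\circ\wh\jmath=j\circ(\gamma\otimes\mathrm{id}).\]

Suppose that $\gamma$ is an isomorphism, and identify $\wh C$ with $C$. The identities \eqref{eqn:mult} hold for $\wh\jmath$: both sides are $B$-linear in $c$, and they agree on the $C_I$, which generate $C$. By \eqref{eqn:normal} applied to each $\K_{I\cup v}$, the algebra $\wh A$ is generated by $B$ and $\wh\jmath(C\otimes\wt R)$. Moving the elements of $B$ to the right, we see that $\wh A$ is spanned by words
\[\wh\jmath(c_1\otimes r_1)\cdots\wh\jmath(c_n\otimes r_n)\,b,\qquad c_t\in\wt C\cup\{1\},\quad r_t\in\wt R,\quad b\in B.\]
Suppose that $c_t=1$ for some $t<n$, and take the least such $t$. Since $\Delta c-1\otimes c\in\wt C\otimes C$ for all $c\in C$, identity \eqref{eqn:mult} gives
\[\wh\jmath(1\otimes r_t)\,\wh\jmath(c_{t+1}\otimes r_{t+1})\in\pm\wh\jmath(c_{t+1}\otimes r_tr_{t+1})+\wh\jmath(\wt C\otimes\wt R)\cdot\wh\jmath(C\otimes\wt R).\]
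By induction on $n$ and then on $n-t$, the words with $c_1,\dots,c_{n-1}\in\wt C$ already span $\wh A$. So the map $T(\wt C\otimes\wt R)\otimes R\otimes B\to\wh A$ is surjective. Its composite with $c_\L$ is the isomorphism \eqref{eqn:normal}. Hence $c_\L$ is an isomorphism.

For the converse, apply Lemma \ref{lmm:derivation} to each $\K_{I\cup v}$, $I\in\lk_\L v$. This gives derivations $A_{I\cup v}\to C_I\otimes\wt R\to\wh C\otimes\wt R$. They are compatible with each other and with the zero derivations on the $A_I$, $I\in\L\setminus v$. A derivation is the same as an algebra map, over $B\otimes R$, to the square-zero extension of $B\otimes R$ by $\wh C\otimes\wt R$. So these derivations assemble to a derivation
\[\wh\delta:\wh A\to\wh C\otimes\wt R,\qquad(\gamma\otimes\mathrm{id})\circ\wh\delta=\delta\circ c_\L.\]
As $\wh\delta(B)=0$, we have $\wh\delta(\ad_bx)=b\,\wh\delta(x)$. Therefore $\wh\delta\circ\wh\jmath$ is a $B$-linear endomorphism of $\wh C\otimes\wt R$. It is the identity on the image of each $C_I\otimes\wt R$, and so it is the identity. Thus $\gamma\otimes\mathrm{id}_{\wt R}$ is a retract of $c_\L$. If $c_\L$ is an isomorphism, then so is $\gamma$, because $\wt R$ is faithfully flat.

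(2) Put $P=H_*(\Gamma/L)$ and $Y=\Gamma/(L\times S)$. We have $\Gamma\cong N\times G$ and $\Gamma/L\cong N\times F$, and $H_*(N)$ is a direct summand of $A$. So $A$ is a flat right $B$-module, and
\[H_*(\Gamma/G)=A\otimes_B\k,\qquad P=A\otimes_BC.\]
Since $S$ commutes with $L$, it acts on $\Gamma/L$ from the right. The projection $\Gamma\to S$ gives an $S$-equivariant isomorphism $\Gamma/L\cong Y\times S$. Hence $P\cong H_*(Y)\otimes R$ is a flat right $R$-module, and $P\to H_*(Y)$ is surjective with kernel $P\otimes_R\wt R$.

In each simplicial degree, $\Gamma/L$ is the edge set of the Bass--Serre tree of the amalgam $\Gamma$, whose vertex set is $\Gamma/G\sqcup Y$ \cite[I.4.1]{Ser}. So the sequence $0\to\k[\Gamma/L]\to\k[\Gamma/G]\oplus\k Y\to\k\to0$ is exact. It remains exact in homology, since $H_*(Y)\to\k$ is onto. Comparing the kernels of $P\to H_*(Y)$ and $H_*(\Gamma/G)\to\k$, we obtain an exact sequence of left $A$-modules
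\[0\to P\otimes_R\wt R\to A\otimes_B\k\to\k\to0.\]
Apply $\Br(A,-)$ and then $1-e_v$. The middle term becomes acyclic: by \eqref{eqn:basechange}, the inclusion of the image $\Br(B)$ of $e_v$ is a quasi-isomorphism. On the left term $e_v$ acts as zero. Therefore
\[(1-e_v)\Br(A)\simeq\Sigma\Br(A,P\otimes_R\wt R).\]

The retraction $\Gamma\to G$ induces a map $\rho:\Br(A,P)\to\Br(B,C)$ of complexes of right $R$-modules, where $R$ acts on the target through $\varepsilon$. It is left inverse to the map \eqref{eqn:basechange}, so it is a quasi-isomorphism. Let $\mathcal F\to\wt R$ be the bar resolution by flat left $R$-modules. As $P$ is $R$-flat, there are quasi-isomorphisms
\[\Br(A,P\otimes_R\wt R)\longleftarrow\Br(A,P)\otimes_R\mathcal F\xrightarrow{\ \rho\otimes\mathrm{id}\ }\Br(B,C)\otimes\Br(R,\wt R).\]
All these maps commute with $e_i$ for $i\neq v$. This proves (2).

(3) Since $w$ is not a vertex of $\lk_\K v$, we have $L\subseteq G'=e_wG$. Put $B'=H_*(G')$ and $C'=H_*(G'/L)$. The decompositions $G\cong\Ker(e_w)\times G'$ and $F\cong\Ker(e_w)\times G'/L$ show that $B$ is flat over $B'$ and that $C=B\otimes_{B'}C'$. By \eqref{eqn:basechange}, the inclusion of $e_w\Br(B,C)=\Br(B',C')$ into $\Br(B,C)$ is a quasi-isomorphism. Hence $(1-e_w)\Br(B,C)$ is acyclic, and (2) completes the proof.
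\end{proof}

\section{Applications to polyhedral products}\label{sec:applications}

\subsection*{Generators, relations and syzygies}
For $d\geq2$, let $A(d)$ be the algebra $A$ in the case $X_1=\dots=X_m=S^d$.

\begin{thm}\label{thm:tor}
Let $X_1,\dots,X_m$ be connected and $\k$-nontrivial, and suppose that $A$ is torsion-free. Then every $A(d)$ is torsion-free, and for $J\ne\varnothing$,
\[\Br(A)^J\simeq\cB(\K_J)\otimes\bigotimes_{j\in J}\Br(A_j,\wt A_j).\]
In particular, Theorem \ref{thm:intro-tor} holds.
\end{thm}
\begin{proof}
By parts (2) and (3) of Lemma \ref{lmm:flat}, $A$ remains torsion-free when one of the spaces $X_v$ is replaced by $S^d$. For this sphere, $R$ is a tensor algebra on one generator of degree $d-1$, so $\Br(R,\wt R)\simeq\k[d-1]$. The complex $\Br(B,C)$ in Theorem \ref{thm:vertex}(2) is unaffected by the replacement. Replacing the spaces one at a time, we obtain
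\begin{equation}\label{eqn:exchange}
\Br(A)^J\simeq Z(d)\otimes\bigotimes_{j\in J}\Br(A_j,\wt A_j),\qquad Z(d)=\Br(A(d))^J[(1-d)|J|].
\end{equation}
Taking $A=A(2)$ shows that $Z(2)\simeq Z(d)$ for every $d$. It remains to identify this complex with $\cB(\K_J)$.

Let $d$ be even, and model $S^d$ by $\Delta^d/\partial\Delta^d$. Its normalised chain coalgebra is spanned by $1$ and one primitive element. The shuffle maps for the faces of $\K$ assemble to a map of coalgebras $\mathcal C\to C_*((S^d,*)^\K)$, where $\mathcal C$ has basis $\{x_I:I\in\K\}$, zero differential, and $\Delta x_I=\sum_{I=I'\sqcup I''}x_{I'}\otimes x_{I''}$. This map commutes with the $e_i$, and it is a quasi-isomorphism in each support by the Eilenberg--Zilber theorem. By Adams' theorem \cite{Ad}, $A(d)$ is the homology of the cobar construction
\[T(\chi_I:\varnothing\neq I\in\K),\qquad\deg\chi_I=d|I|-1,\]
in which the differential of $\chi_I$ is $\sum\chi_{I'}\chi_{I''}$, summed over $I=I'\sqcup I''$ with $I',I''\neq\varnothing$.

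Give $\chi_I$ the multidegree $I\in\{0,1\}^m\subset\mathbb Z^m$. This grading refines the decomposition by supports. The component of multidegree $\alpha$ lies in degrees at least $(d-1)|\alpha|$, and the component of squarefree multidegree $I$ is $\Perm(\K_I)[(d-1)|I|]$. Consequently
\[Z(d)=\cB(\K_J)\oplus Z'(d),\]
where $Z'(d)$ collects the non-squarefree multidegrees and lies in internal degrees at least $d-1$. Choosing $d>q+1$, we find that $H_*(Z(2))$ agrees with $\T_*(\K_J)$ in internal degree $q$. It therefore vanishes for $q\geq|J|$, as $\cB(\K_J)$ does. Thus $Z'(d)$ is acyclic for $d>|J|$, and \eqref{eqn:exchange} gives the formula.

Over a field, Lemma \ref{lmm:flat}(1) lets us delete the vertices with $\wt A_j=0$, which changes neither side of Theorem \ref{thm:intro-tor}. That theorem now follows from the K\"unneth formula, since $H_r(\Br(A_j,\wt A_j))=\Tor^{A_j}_{r+1}(\k,\k)$ for $r\geq0$.
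\end{proof}

\begin{crl}
Let $\k$ be a field and let the $X_i$ be simply connected. Let $W_i$ and $W_i'$ be the spaces of generators and of relations in a minimal presentation of $A_i$. Then the spaces of minimal generators and relations of $A$ with support $J\neq\varnothing$ are, respectively,
\[\T_1(\K_J)\otimes\bigotimes_{j\in J}W_j\qquad\text{and}\qquad\Big(\T_2(\K_J)\otimes\bigotimes_{j\in J}W_j\Big)\oplus\bigoplus_{i\in J}\Big(\T_1(\K_J)\otimes W'_i\otimes\bigotimes_{j\in J\setminus i}W_j\Big).\]
In particular, $A$ is finitely presented if and only if every $A_i$ is.\qed
\end{crl}

For $X_i=\mathbb CP^\infty$, finite presentability goes back to the work of Backelin and Roos on monomial rings \cite{BR}.

\subsection*{The optimal colimit decomposition}

\begin{thm}\label{thm:colimit}
Let $X_1,\dots,X_m$ be connected and $\k$-nontrivial, and suppose that $A$ is torsion-free. Then $c_\L$ is an isomorphism if and only if $\Ke\subseteq\L$. Vertices and edges of $\K$ are essential. If $J$ is essential, then $J\in\Kf$ and $\K_J$ has at most two blocks.
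\end{thm}
\begin{proof}
Directly from the definition, $\T_1=\k$ for a vertex and $\T_2=\k$ for an edge. If $\{v\}\notin\L$, then $\Ke\not\subseteq\L$, and $c_\L$ misses $\wt A_v\neq0$. So we may assume that $\L$ contains all the vertices.

The criterion in Theorem \ref{thm:vertex}(1) does not involve $X_v$. As in the previous proof, we can therefore replace the spaces by $S^2$ one at a time, without changing whether $c_\L$ is an isomorphism. Theorem \ref{thm:tor} gives
\[\Tor_n^{A(2)}(\k,\k)^J\cong\T_n(\K_J)[|J|].\]
By Lemma \ref{lmm:presentation}, $c_\L$ is an isomorphism if and only if $\L$ contains every essential set.

If $J\notin\Kf$, then $\T_*(\K_J)=0$ by Theorem \ref{thm:vertex}(3). If $\K_J$ has blocks $J_1,\dots,J_r$, then $A(2)_J=\bigotimes_tA(2)_{J_t}$. The K\"unneth theorem for $\Tor$ then gives $\cB(\K_J)\simeq\bigotimes_t\cB(\K_{J_t})$, so $\T_n(\K_J)=0$ for $n<r$.
\end{proof}

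For flag $\K$ we obtain $\Ke=\sk_1\K$, so the graph product theorem of \cite{Dob,Cai} holds for all connected spaces. The next statement removes the nontriviality assumption.

\begin{crl}\label{crl:free}
Let $X_1,\dots,X_m$ be any connected spaces such that $A$ is $\k$-free, for example with $\k$ a field. Then $c_\L$ is an isomorphism if and only if $\L$ contains every essential subset of $\{i:\wt A_i\neq0\}$. In particular, $c_{\Kf}$ is an isomorphism.
\end{crl}
\begin{proof}
Each $\wt A_v$ is free, so either $X_v$ is $\k$-nontrivial or $\wt A_v=0$. In the second case $A_{I\setminus v}\cong A_I$ for all $I$, by Lemma \ref{lmm:flat}(1). Deleting $v$ from $\K$ and $\L$ then does not change $c_\L$. After all such deletions, Theorem \ref{thm:colimit} applies.
\end{proof}

\section{Torsion in loop homology}\label{sec:torsion}

In the three lemmas below, $\k$ is a discrete valuation ring with residue field $\kappa$, and the $X_i$ are $\k$-nontrivial. A simplicial set, or a degreewise free simplicial module, \emph{has torsion} if its homology does. Such a module $M$ is \emph{visible} if $H_*(M\otimes\kappa)\neq0$. Tensor products of visible modules are visible, and tensor products of modules without torsion have no torsion.

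\begin{lmm}\label{lmm:kunneth}
Suppose that $M$ has torsion. If $M'$ is visible, then $M\otimes M'$ has torsion. If $M'$ has torsion, then the cross product $H_*(M)\otimes H_*(M')\to H_*(M\otimes M')$ is not surjective.
\end{lmm}
\begin{proof}
The K\"unneth sequence splits, and its $\Tor$ term is the cokernel of the cross product. If $M'$ has torsion, then this term contains $\Tor_1^\k(\kappa,\kappa)\neq0$, and both claims follow. Otherwise $H_*(M')$ is flat, so $H_*(M)\otimes H_*(M')$ contains $\kappa\otimes H_*(M')=H_*(M'\otimes\kappa)$.
\end{proof}

Let $N_v$ be the kernel of $e_v$ on $\GG\ux^\K$. We first show that torsion spreads through a block.

\begin{lmm}\label{lmm:spread}
If $\K$ has only one block and $A$ has torsion, then every $N_v$ has torsion.
\end{lmm}
\begin{proof}
As a simplicial set, $\GG\ux^\K$ is the product over $v$ of the kernels of $\GG\ux^{\K_{[v]}}\to\GG\ux^{\K_{[v-1]}}$. The $v$th kernel is a retract of $N_v$, so some $N_v$ has torsion. It suffices to show that $N_w$ then has torsion whenever $v$ and $w\neq v$ lie in a common missing face $I$.

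We use the notation of Section \ref{sec:vertex}. Lemma \ref{lmm:model} gives a weak equivalence $N_v\to N$ commuting with $e_w$. So $N_v\cap N_w$, which is a retract of $N_w$ as a simplicial set, is weakly equivalent to $\Ker(e_w|_N)\cong N/e_wN$. Write $V=V'\oplus V''$, where $V'=e_wV$ and $V''=(1-e_w)V$. Cutting each word after its last letter from $V''$ gives $T(V)\cong T(T(V')\otimes V'')\otimes T(V')$. By Lemma \ref{lmm:normal} for $N$ and for $e_wN$, multiplication is therefore an isomorphism $T(T(V')\otimes V'')\otimes\k[e_wN]\cong\k N$. Hence
\[\k[N/e_wN]\cong T(T(V')\otimes V''),\]
and it is enough to find torsion in one of the summands $V''$ and $V'\otimes V''$.

The simplicial set $F$ formed for $\K_I=\partial\Delta_I$ is a retract of the one formed for $\K$, compatibly with $e_w$. It is the homotopy fibre of the inclusion of the fat wedge into $\prod_{i\in I\setminus v}X_i$. This fibre is the join of the spaces $\Omega X_i$, $i\in I\setminus v$ (\cite{Por}; see also \cite[Lemma 2.3.1]{DS}), and $e_w$ acts on it as the constant map. Thus $(1-e_w)\wt{\k F}$ is visible, and so is $V''=(1-e_w)\wt{\k F}\otimes\wt{\k S}$.

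Since $\k N\cong T(V)\otimes\k S$ has torsion, so does one of $V''$, $\wt{\k S}$ and $V'$. By Lemma \ref{lmm:kunneth}, $V''$ has torsion in the first two cases, and $V'\otimes V''$ has torsion in the third.
\end{proof}

\begin{lmm}\label{lmm:amalgam}
If $\{v,w\}\notin\K$ and $N_v$ has torsion, then $A$ is not generated by $A_{[m]\setminus v}$ and $A_{[m]\setminus w}$.
\end{lmm}
\begin{proof}
Put $G_0=\GG\ux^{\K_{[m]\setminus\{v,w\}}}$. The retractions onto $G_0$ give $\GG\ux^{\K\setminus w}=M_1\rtimes G_0$ and $\GG\ux^{\K\setminus v}=M_2\rtimes G_0$. Every face of $\K$ omits $v$ or $w$, so
\[\GG\ux^\K=(M_1*M_2)\rtimes G_0.\]
The simplicial set $N_v=\Ker(M_1*M_2\to M_2)$ is a retract of $M_1*M_2$, which therefore has torsion. Now $\k[M_1*M_2]=\bigoplus_\omega U_\omega$, where $\omega$ runs over the alternating words in $1,2$ and $U_\omega=\wt{\k M}_{\omega_1}\otimes\dots\otimes\wt{\k M}_{\omega_n}$. So $U_1$ or $U_2$ has torsion. The rest of the argument is symmetric in $v$ and $w$, so assume it is $U_1$. The module $U_2$ is visible, since $\GG X_w$ is a retract of $M_2$. By Lemma \ref{lmm:kunneth}, $U_{21}$ has torsion.

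The submodules $W_\omega=U_\omega\cdot\k G_0=\k G_0\cdot U_\omega$ grade $\k[\GG\ux^\K]$ by the monoid of words in $1,2$ subject to $11=1$ and $22=2$. Suppose that $A$ is generated by the two subalgebras, that is, by $H_*(W_\varnothing)$, $H_*(W_1)$ and $H_*(W_2)$. Cut each monomial of type $121$ just before its first factor of type $2$. This shows that multiplication
\[H_*(W_1)\otimes H_*(W_{21})\to H_*(W_{121})\]
is surjective. On the other hand, multiplication gives isomorphisms
\[W_1\cong U_1\otimes\k G_0,\qquad W_{21}\cong\k G_0\otimes U_{21},\qquad W_{121}\cong U_1\otimes\k G_0\otimes U_{21}.\]
Apply the augmentation of $\k G_0$ to all three. The resulting map $W_{121}\to U_1\otimes U_{21}$ is split surjective, so the cross product $H_*(U_1)\otimes H_*(U_{21})\to H_*(U_1\otimes U_{21})$ is surjective. This contradicts Lemma \ref{lmm:kunneth}.
\end{proof}

We return to an arbitrary principal ideal domain.

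\begin{thm}\label{thm:torsion}
Let $X_1,\dots,X_m$ be connected and $\k$-nontrivial, and let $U$ be the union of the blocks which contain a missing edge. If $A_U$ is torsion-free, then $c_{\Kf}$ is an isomorphism. If not, then $c_{\Kf}$ is not surjective.
\end{thm}
\begin{proof}
Put $U'=[m]\setminus U$. Then $\K=\K_{U'}*\K_U$ and $\Kf=\Delta_{U'}*(\K_U)^f$, so the faces of $\Kf$ which contain $U'$ are cofinal. If $A_U$ is torsion-free, then $A_{U'\cup I}=A_{U'}\otimes A_I$ for all $I\subseteq U$. The functor $A_{U'}\otimes-$ preserves connected colimits of graded algebras, since a map out of a tensor product is a pair of maps with graded-commuting images. So $c_{\Kf}$ is an isomorphism, by Theorem \ref{thm:colimit} for $\K_U$.

Now suppose that $A_U$ has $p$-torsion for a prime $p$ of $\k$, and that $c_{\Kf}$ is surjective. Homology and colimits commute with localisation, so we may localise $\k$ at $p$. By the K\"unneth theorem, $A_J$ has torsion for some block $J\subseteq U$. By Lemma \ref{lmm:retract}, we may assume that $J=[m]$. Choose a missing edge $\{v,w\}$. Each face of $\Kf$ omits $v$ or $w$, so $A$ is generated by $A_{[m]\setminus v}$ and $A_{[m]\setminus w}$. This contradicts Lemmas \ref{lmm:spread} and \ref{lmm:amalgam}.
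\end{proof}

\begin{rmk}
For simply connected spaces of finite type, the nontriviality assumption is no restriction. Bijectivity of $c_{\Kf}$ can be tested after localising at each prime. Over a local ring, each $X_i$ is either nontrivial or has $\wt A_i=0$, and the latter vertices can be deleted as in Corollary \ref{crl:free}.
\end{rmk}

\section{Essential sets of Golod complexes}\label{sec:golod}

In this section $\k$ is a field. The complex $\K$ is \emph{Golod} over $\k$ if and only if the loop homology of the moment-angle complex $\ZK=(D^2,S^1)^\K$ is a free associative algebra \cite[Theorem 1]{LP}. We use only this characterisation. Consider the complex
\[\cD_p(\K)=\bigoplus_{\varnothing\neq I\subseteq[m],\ |I|=m-p}\wt H_*(\K_I),\]
whose differential is the alternating sum of the maps induced by the inclusions $\K_I\subseteq\K_{I\cup i}$. Apart from the omitted term $I=\varnothing$, this is the complex defining the \emph{double homology} of $\ZK$ in \cite{LPSS}.

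\begin{prp}\label{prp:golod}
If $\K$ is $1$-neighbourly and Golod over $\k$, then $\T_n(\K)\cong H_{n-1}(\cD(\K))$ for $n\neq m$, and $\T_m(\K)\cong H_{m-1}(\cD(\K))\oplus\k$.
\end{prp}
\begin{proof}
Let $\mathcal R$ be the cobar construction on the Stanley--Reisner coalgebra $\k\langle\K\rangle$. Its homology is $\mathcal E=H_*(\Omega(\mathbb CP^\infty,*)^\K)$ by \cite[Proposition 8.4.10]{BP}. The squarefree components of $\mathcal R$ are the complexes $\Perm(\K_I)$, so $\T_n(\K)$ is the component of $\Tor_n^{\mathcal E}(\k,\k)$ of multidegree $(1,\dots,1)$.

Let $\Lambda=\Lambda[u_1,\dots,u_m]$ and $\mathcal E'=H_*(\Omega\ZK)$. The algebra $\mathcal E$ is a free left $\mathcal E'$-module, and $\k\otimes_{\mathcal E'}\mathcal E=\Lambda$ \cite[\S3.2]{Vyl}. Since $\mathcal E'$ is a free algebra, $\Tor^{\mathcal E}_q(\Lambda,\k)=\Tor_q^{\mathcal E'}(\k,\k)$ vanishes for $q\geq2$. So the algebraic Eilenberg--Moore spectral sequence of $\Lambda$-modules
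\[\Tor^{\mathcal E}(\Lambda,\k)\Rightarrow\Tor^{\mathcal R}(\Lambda,\k)\]
collapses. Its target is the homology of the Koszul complex $\Lambda\otimes\k\langle\K\rangle$. In squarefree multidegree $I$, this complex is the augmented simplicial chain complex of $\K_I$, and $u_i$ acts, up to sign, by the inclusion $\K_I\subseteq\K_{I\cup i}$ (compare \cite{LPSS,AB}). Thus $\Tor_1^{\mathcal E}(\Lambda,\k)$ is $\wt H_*(\K_I)$ in multidegree $I\neq\varnothing$, with this action.

Now consider the change of rings spectral sequence
\[\Tor_p^\Lambda(\k,\Tor_q^{\mathcal E}(\Lambda,\k))\Rightarrow\Tor_{p+q}^{\mathcal E}(\k,\k),\]
which has two rows. As $\K$ is $1$-neighbourly, the relations $u_i^2=0$ and $u_iu_j+u_ju_i=0$ hold in $\mathcal E$. So $\mathcal E\to\Lambda$ has a multiplicative section, and the spectral sequence collapses. Compute the rows in multidegree $(1,\dots,1)$ with the Koszul resolution of $\k$ over $\Lambda$. The row $q=0$ is $\k$, placed at $p=m$, and the row $q=1$ is $H_*(\cD(\K))$.
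\end{proof}

\begin{crl}\label{crl:examples}
Let $\k$ be a field and let $|J|\geq3$.
\begin{enumerate}
\item If $\dim\K\leq2$, then $J$ is essential if and only if $J\in\Kf$ and the sequence
\[\bigoplus_{\{i,j\}\subseteq J}\wt H_*(\K_{J\setminus\{i,j\}})\to\bigoplus_{i\in J}\wt H_*(\K_{J\setminus i})\to\wt H_*(\K_J)\to0\]
is not exact.
\item If $\K$ is the $d$-skeleton of a flag complex, $d\geq1$, then $J$ is essential if and only if $J\in\Kf$ and $|J|\in\{d+2,d+3\}$.
\end{enumerate}
\end{crl}
\begin{proof}
By Theorem \ref{thm:colimit}, we may assume that $J\in\Kf$. Then $\mathcal Z_{\K_J}$ is a suspension: in case (1) by \cite[Theorem 10.9]{IK}, which covers $1$-neighbourly complexes of dimension at most $2$, and in case (2) by \cite{Por}, since $\K_J=\sk_d\Delta_J$. By the Bott--Samelson theorem, Proposition \ref{prp:golod} applies to $\K_J$. This proves (1).

In case (2), the simplicial chains $\dots\to C_{d+2}(\Delta_I)\to C_{d+1}(\Delta_I)$ resolve $\wt H_*(\K_I)$, naturally in $\varnothing\ne I\subseteq J$. Replace $\wt H_*(\K_I)$ by $C_r(\Delta_I)$ in the definition of $\cD(\K_J)$. The result is the direct sum, over the subsets $I'\subseteq J$ with $r+1$ elements, of the augmented chain complexes of the simplices $\Delta_{J\setminus I'}$. Such a summand is acyclic unless $I'=J$. Hence $H_p(\cD(\K_J))$ is $\k$ for $p=|J|-d-2\geq0$ and vanishes otherwise. The set $J$ is essential exactly when this value of $p$ is $0$ or $1$.
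\end{proof}

Part (2) agrees with the presentations known for skeleta of simplices \cite{Lem,Dob} and for Davis--Januszkiewicz spaces \cite{SV}. At the other extreme, let $\K$ be a $1$-neighbourly triangulation of a closed $\k$-orientable surface. No proper full subcomplex carries the fundamental class, so $[m]$ is essential by part (1). For such $\K$ and $\k$-nontrivial spaces $X_i$, the algebra $A$ has no colimit decomposition over proper full subcomplexes.

\end{document}
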